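# The Maker–Breaker domination game is PSPACE-complete for bounded feedback vertex number and for bounded treedepth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Maker–Breaker domination game is PSPACE-complete on graphs that become forests after the deletion of a constant number of vertices, and on bipartite graphs of constant treedepth. We also prove that it is fixed-parameter tractable in the deletion distance to a disjoint union of stars and cliques. This settles all four parameters left open in the classification of Bagan, Hilaire, Oijid and Parreau.

## 1. Introduction

Dominator (she) and Staller (he) alternately claim vertices of a graph $G$. Dominator wins if her vertices end up dominating $G$. Let MBD be the problem of deciding the winner, given $G$ and the first player.

**Previous results.** Duchêne, Gledel, Parreau and Renault [4] proved that MBD is PSPACE-complete in general and polynomial on forests and cographs. It is also polynomial on outerplanar graphs and block graphs [2].

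The best known parameterized results are those of Bagan, Hilaire, Oijid and Parreau [3]. They show that winning in $k$ moves is W[1]-complete for Staller and W[2]-complete for Dominator. They also show that MBD is fixed-parameter tractable (FPT) in neighborhood diversity, modular-width, $P_4$-fewness, distance to cluster and feedback edge number. Their Figure 1 leaves four parameters open: distance to a union of stars, feedback vertex number, treewidth and twin-width.

To my knowledge, no hardness result for MBD was known on any class of bounded treewidth. The closest results are the PSPACE-completeness of quantified Boolean formulas (QBF) of bounded pathwidth [1] and of scoring positional games on forests [6]. The first uses a quantifier order that is not part of the graph, and the second uses an unbounded score. MBD has neither feature.

**New results.** Each theorem holds for either choice of first player.

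**Theorem 1.** MBD is PSPACE-complete on graphs in which deleting 398 vertices leaves a forest of maximum degree at most 4 and pathwidth at most 2.

**Theorem 2.** MBD is PSPACE-complete on bipartite graphs of treedepth at most 550.

**Theorem 3.** MBD can be solved in time $f(k)\,|V(G)|^{O(1)}$ for a computable function $f$, where $k$ is the least number of vertices whose deletion leaves a graph in which every component is a star or a clique.

Thus, unless P = PSPACE, there is not even an XP algorithm for feedback vertex number, treedepth, pathwidth, treewidth, clique-width or twin-width. Theorem 3 strictly extends the distance-to-cluster theorem of [3] and answers its question about stars. The constants are not optimized, and small values such as treewidth 2 remain open.

Both hardness proofs use a constant-size gadget, the *referee*, which lets distant parts of the board interact arbitrarily often.

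## 2. Conventions

In a Maker–Breaker game, the players claim all vertices of a hypergraph in turn, and Maker wins if he owns a whole edge. The domination game is the game on closed neighborhoods, with Staller as Maker.

An unclaimed vertex is *free*. An edge is *dead* if it contains a vertex of Breaker, and *live* otherwise. The *residue* of a live edge is its set of free vertices. We use the following standard facts [5]. The last is Oijid's "Super Lemma", stated in [3].

- **(F1)** Extra vertices or moves never hurt a player. So a player can follow a strategy on part of the board and treat outside moves as passes.
- **(F2)** If every live edge contains one of a family of disjoint pairs of free vertices, Breaker wins moving second.
- **(F3)** Maker wins a disjoint union moving first if and only if he wins one of its parts moving first.
- **(F4)** Suppose $u,w$ are free and every live edge containing $w$ contains $u$. If $w$ is a winning move for Breaker, so is $u$.
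- **(F5)** If exchanging two free vertices preserves the winning condition, then giving one to each player does not change the winner.

## 3. Threat games and the referee

A *rule set* consists of two disjoint nonempty finite sets of colors $C_1,C_2$, called *lines*, and a family of nonempty subsets of each line, called *triggers*. Put $C=C_1\cup C_2$.

Let $H$ be a hypergraph in which each edge $e$ has a color $c(e)\in C$. Repeated edges are allowed. In a position on $H$:

- a color is *lit* if Maker, moving first, wins the game on the edges of that color;
- a line *rings* if all colors of one of its triggers are lit;
- the position is *silent* if neither line rings.

Assume that the initial position is silent. In the **threat game** on $H$, the players alternately claim vertices, with Maker first. A move of Maker is legal if both lines ring after it. A move of Breaker is legal if the position after it is silent. A player with no legal move loses.

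**Lemma 4 (referee).** For every rule set there are a hypergraph $R$ on a set $X$ of $16+10|C|$ new vertices and sets $L_c\subseteq X$, for $c\in C$, with the following property. For every $H$ as above, Maker wins the threat game on $H$ if and only if he wins, moving first, the ordinary game on
$$H^*=R\cup\{e\cup L_{c(e)}:e\in H\}.$$

**Construction.** The *selector* has eight *couples* of vertices $(o_{ij},r_{ij})$, for $i\in\{1,2\}$ and $1\le j\le4$. Its edges are
$$\{o_{ij},r_{ij},r_{3-i,l}\}\qquad(1\le l\le 4).$$
Put $O_i=\{o_{i1},\dots,o_{i4}\}$.

Line $i$ has a sequence of $2|C_i|$ *stages*: first a Breaker stage for each $c\in C_i$, then a Maker stage for each $c\in C_i$. A stage has five new vertices: a *key* $k$, two *literals* $x,\bar x$, and their *companions* $s,\bar s$. Let $K$ consist of $O_i$ and the keys of the earlier stages of this line. The stage has the edges
$$K\cup\{k,x,s\},\qquad K\cup\{k,\bar x,\bar s\},$$
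and a third edge, which is $K\cup\{k,x,\bar x\}$ in a Breaker stage and $K\cup\{x,\bar x\}$ in a Maker stage. These are quantifier gadgets in the tradition of Schaefer [7].

Write $d_c,\bar d_c$ for the literals of the Breaker stage of $c$, and $e_c,\bar e_c$ for those of its Maker stage. Let $K_i$ consist of $O_i$ and all keys of line $i$. For each trigger $T\subseteq C_i$, add the *trigger edge* $K_i\cup\{\bar d_c:c\in T\}$. This completes $R$. For $c\in C_i$, put
$$L_c=K_i\cup\{d_c,e_c\}\cup\{\bar e_{c'}:c'\in C_i\setminus\{c\}\}.$$

*Side $i$* consists of the couples $(o_{ij},r_{ij})$ and the stage vertices of line $i$. The *edges of line $i$* are its stage edges, its trigger edges, and the edges $e\cup L_{c(e)}$ with $c(e)\in C_i$. All of them contain $O_i$.

**Proof for Maker.** Maker follows a winning strategy of the threat game until Breaker fails to make a legal reply. She has then either moved in $H$ and left a line ringing, or moved in $X$. In both cases there is an $i$ such that line $i$ rings, side $i$ is free, and at most one vertex of the other side is claimed.

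Maker takes $o_{i1},\dots,o_{i4}$ in turn. Breaker must answer $o_{ij}$ with $r_{ij}$. Otherwise Maker takes $r_{ij}$ while at least two vertices $r_{3-i,l}$ are free, which is a double threat.

Maker then goes through the stages of line $i$.

- In a Breaker stage he takes $k$, creating the residues $\{x,s\}$, $\{\bar x,\bar s\}$ and $\{x,\bar x\}$. Breaker must take a literal, since otherwise Maker takes a literal with a free companion and has a double threat. Maker takes the other literal, forcing its companion.
- In a Maker stage he takes the literal of his choice, forcing the other. He then takes $k$, forcing the companion of his literal.

The position on $H$ does not change during these moves. Let $T\subseteq C_i$ be a trigger whose colors are all lit. If Maker receives $\bar d_c$ for every $c\in T$, he fills the trigger edge when he takes the last key. Otherwise he receives $d_c$ for some $c\in T$, and he uses the Maker stages to obtain $L_c$. It is then his turn and $c$ is lit, so he wins.

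**Proof for Breaker.** Breaker will *reserve* disjoint pairs of free vertices and answer a move in a reserved pair with its partner. An edge is *secured* if it is dead or contains a reserved pair.

*Claim. Suppose that Maker is to move, line $i$ does not ring, and its stage vertices are free. Suppose also that the selector edges and the edges of line $3-i$ are secured, using only pairs inside the selector. Then Breaker wins.*

She treats the stages of line $i$ in order. When Maker moves outside the reserved pairs, she responds as follows.

- If he takes the key of the current stage, she takes a literal and reserves the other literal with its companion. In the Breaker stage of $c$, she takes $d_c$ if $c$ is lit and $\bar d_c$ otherwise.
- If the current stage is a Maker stage and he takes one of its literals, she takes the other. She reserves the key with the companion of his literal.
- After any other move, she takes the current key. In a Maker stage she also reserves $\{x,\bar x\}$.

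In the third case all edges of $H^*$ are secured, and she wins. In the first two cases the edges of the current stage are secured, and she passes to the next stage.

Suppose all stages are completed in this way. Then the position on $H$ has not changed. Each trigger of line $i$ contains an unlit color, so its trigger edge is dead. Breaker owns a literal of every stage, so at most one set $L_c$ with $c\in C_i$ avoids her vertices, and that color $c$ is unlit. She wins by playing second on the edges of color $c$ and answering in the reserved pairs. This proves the claim.

Now suppose that Breaker wins the threat game. She maintains the following conditions before each move of Maker:

- the position on $H$ arises from her winning strategy, and so is silent;
- all stage vertices are free;
- each couple is free, or has $o_{ij}$ owned by Maker and $r_{ij}$ by Breaker;
- each side has a free couple.

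She answers a legal move of the threat game by her strategy. She answers $o_{ij}$ with $r_{ij}$ if side $i$ has another free couple. Eventually Maker makes some other move, and there are two cases.

1. For some $i$, he either moves in $H$ without making line $i$ ring, or takes a stage vertex or an $r$-vertex of side $3-i$. Breaker takes a free vertex of $O_{3-i}$, choosing the partner of his vertex if he took an $r$-vertex. She reserves all remaining free couples.
2. He takes $o_{ij}$ from the last free couple of side $i$. If the other side has exactly one free couple $(o,r)$, she takes $o$ and reserves $\{r_{ij},r\}$, which lies in every live selector edge. Otherwise she takes $r_{ij}$, killing all selector edges, and reserves two free vertices of $O_{3-i}$.

In both cases the claim applies to line $i$. ∎

We next pass to graphs, using the encoding of edges by twin vertices from [4]. We need two versions.

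- **(I)** Let $F$ be a graph with some vertices colored. Suppose the edges of $H$ are the sets $N_F[v]$ for colored $v$, each with the color of $v$. Start with $F$ and an independent set $X$. Join each vertex of color $c$ to $L_c$. For each edge $e$ of $R$, add two nonadjacent *twins* with neighborhood $e$.
- **(II)** For arbitrary $H$, start with the independent set $V(H)\cup X$ and regard all vertices as uncolored. Add two such twins for every edge of $H^*$.

In both versions, add a 4-cycle $z\,y\,z'\,y'$, and join $z$ and $z'$ to $X$ and to all uncolored vertices of $H$. Call the resulting graph $G$.

**Lemma 5.** Staller wins on $G$ moving first if and only if Maker wins the threat game on $H$.

**Proof.** By Lemma 4 it suffices to compare $G$ with $H^*$. If Breaker wins on $H^*$, Dominator follows her strategy and pairs $\{z,z'\}$ and $\{y,y'\}$. The strategy dominates the colored vertices and the twins. The two pairs dominate everything else.

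If Maker wins on $H^*$, Staller follows his strategy and answers each twin with its partner. He obtains an edge of $H^*$ and one twin from each pair, and hence a closed neighborhood. ∎

For the game in which Dominator starts, add an isolated vertex, which she must take first. MBD is in PSPACE because a play has at most $|V(G)|$ moves. It therefore remains to construct hard threat games with fixed rule sets.

## 4. Proof of Theorem 1

We reduce from the PSPACE-complete problem [8] of deciding
$$\Phi=\exists x_0\forall y_0\cdots\exists x_{n-1}\forall y_{n-1}\ \varphi,$$
where $\varphi$ is in disjunctive normal form and no term contains complementary literals. Put $N=4n$.

Two trees, the *heads* $A$ and $B$, will broadcast the players' choices by lighting colors. Each term of $\varphi$ gets a path, along which Maker can advance to the end only if the broadcast satisfies the term.

### 4.1 The rule set

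Indices of colors are read modulo 6. For $h\in\{A,B\}$ and $a\in\mathbb Z_6$, line 1 contains $p^h_a$, and line 2 contains $q^h_a$ and $\hat q^h_a$. Line $i$ also contains a color $\star_i$. There are 38 colors. The triggers are:

- $\{\star_1\}$, $\{\star_2\}$, and each $\{q^h_a,\hat q^h_a\}$;
- any two distinct colors $p^h_a$ of the same head;
- any three distinct colors $q^h_a$ of the same head;
- $\{q^h_a,q^h_b\}$ whenever $a\ne b$ are both odd or differ by 3.

We omit the superscript when discussing a single head.

### 4.2 The forest

A *fuse* with color sequence $(c_0,\dots,c_\ell)$ is a path
$$b_0\,a_1\,b_1\cdots a_\ell\,b_\ell\,a_{\ell+1}.$$
The vertices with index $j\le\ell$ have color $c_j$. The last vertex $a_{\ell+1}$ is uncolored and is called the *target*. All vertices other than the target are new.

For a word $w=w_1\cdots w_m$ of $q$-colors, put
$$\sigma(w)=(\star_1,\hat w_1,\star_1,\dots,\hat w_m,\star_1).$$

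**Heads.** Each head has uncolored vertices $v_0,\dots,v_{N+1}$ and $m_1,\dots,m_N$. For $1\le j\le N$, add:

- a *link* vertex of color $p_j$ adjacent to $m_j$ and $v_j$, and a fuse with target $v_j$ and sequence $(\sigma(q_1\cdots q_j),\star_2,p_j)$;
- a link vertex of color $q_{j+1}$ adjacent to $m_j$ and $v_{j+1}$, and a fuse with target $v_{j+1}$ and sequence $(\sigma(q_1\cdots q_j),q_{j+1})$.

We call these the two fuses of $m_j$. Attach to $v_0$ two leaves of color $p_0$ and two of color $q_0$. Attach to $v_1$ two leaves of color $q_1$.

**Terms.** For each term $T$, add a *goal fuse* with sequence $\sigma(w_T)$. Its target is a new vertex with an attached leaf of color $\star_2$. The word $w_T$ is the concatenation, for $i=0,\dots,n-1$ and $u=4i$, of
$$q^A_{u+1}\,q^B_{u+1}\ \alpha_i\ q^A_{u+3}\,q^B_{u+3}\ \beta_i,$$
where
$$\alpha_i=\begin{cases}q^B_{u+3}\,q^A_{u+1}&\text{if }x_i\in T,\\ q^A_{u+3}\,q^B_{u+1}&\text{if }\neg x_i\in T,\end{cases}\qquad
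\beta_i=\begin{cases}q^A_{u+4}\,q^A_{u+3}&\text{if }y_i\in T,\\ q^A_{u+4}\,q^A_{u+2}&\text{if }\neg y_i\in T.\end{cases}$$
Each of $\alpha_i,\beta_i$ is empty if its variable does not occur in $T$.

The resulting graph $F$ has polynomial size and maximum degree at most 4. Each component is a path with pendant paths attached, so $F$ is a forest of pathwidth at most 2. Let $H$ be the hypergraph of closed neighborhoods of its colored vertices.

**Cells.** We partition the edges of $H$ into monochromatic *cells*. Cell $j$ of a fuse consists of $N[a_j]$ and $N[b_j]$, with only $N[b_0]$ in cell 0. The last cell of a fuse of $m_j$ also contains the closed neighborhood of the corresponding link. Each equally colored pair of leaves at $v_0$ or $v_1$ gives a cell, as does each leaf at the target of a goal fuse.

Write $P_j$ and $Q_j$ for the cells of colors $p_j$ and $q_j$ that contain $v_j$. Two cells that share a vertex belong to different lines. Call a cell lit if Maker wins on it moving first. By (F3), a color is lit exactly when one of its cells is lit.

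### 4.3 The legal moves

A position is *regular* if it has the following form, with no other vertex claimed.

- **(R1)** Each fuse has a *progress* $g\in\{0,\dots,\ell\}$. Maker owns $a_1,\dots,a_g$ and Breaker owns $b_0,\dots,b_{g-1}$. The fuse is *burnt* if $g=\ell$.
- **(R2)** Each head has a *time* $t\in\{0,\dots,N\}$ and a *survivor* $s$. If $t$ is even then $s=t$, and if $t$ is odd then $s\in\{t-1,t\}$. Maker owns $m_1,\dots,m_t$, and Breaker owns all of $v_0,\dots,v_t$ except $v_s$.
- **(R3)** Both fuses of $m_j$ are burnt if $j\le t$, and neither is burnt if $j>t+1$.

The initial position is regular. In a regular position,

$$\text{the lit cells are exactly }P_s,\ Q_s,\ Q_{t+1}\text{ of each head.}\tag{1}$$

Indeed, each of these cells has two residues of size two meeting in one vertex. Every other cell is dead or is covered by the following *standard pairs*:

- $\{b_g,a_{g+1}\}$ in cell $g$ of a fuse with progress $g$;
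- $\{a_j,b_j\}$ in its cell $j$, for $j>g$;
- a link together with its neighbor $m_j$;
- the target of a goal fuse together with its leaf.

The indices $s$ and $t+1$ either differ by 1, or differ by 2 and are both even. So regular positions are silent.

A legal move of Maker must light a new cell in each line. It must therefore lie in standard pairs of two unlit cells. This leaves four candidates.

**(a) A vertex $v_j$.** Both $P_j$ and $Q_j$ would have to be unlit and have burnt fuses. Since $v_j$ is free and $Q_j$ is unlit, we have $j>t+1$. By (R3), the fuse of $P_j$ is not burnt. So this move is never legal.

**(b) The vertex $a_{g+1}$ of a fuse with progress $g<\ell$.** This creates the residue $\{b_g\}$ in cell $g$, and the residues $\{b_g,b_{g+1}\}$ and $\{b_{g+1},a_{g+2}\}$ in cell $g+1$. Both cells become lit. The move is legal exactly when each of $c_g,c_{g+1}$ completes a trigger with the previously lit colors.

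One of the two cells has a $\star$-color. Breaker's reply must lie in that cell and in a lit cell of the other line. The only such free vertex is $b_g$. This reply is legal, restores the previous lit cells, and increases the progress by one.

**(c) A vertex $m_j$.** If one of its fuses is not burnt, the last cell of that fuse stays unlit: pair $a_\ell$ with $b_\ell$, and the link with the target. So both fuses must be burnt, and $j=t+1$ by (R3).

In that case the move is legal, since $P_s,P_j,Q_s,Q_j,Q_{j+1}$ are now lit. To silence both lines, Breaker must take $v_s$ or $v_j$.

- Taking $v_s$ gives a regular position with time and survivor $j$.
- If $j$ is odd, taking $v_j$ gives a regular position with time $j$ and survivor $j-1$.
- If $j$ is even, taking $v_j$ is illegal. Here $s\in\{j-2,j-1\}$, so $\{q_s,q_{j+1}\}$ is a trigger.

**(d) The target of a burnt goal fuse.** This creates disjoint singleton residues of colors $\star_1$ and $\star_2$. Breaker has no legal reply, and Maker wins.

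It remains to check that moves of type (b) preserve (R3). Say that a fuse *reads* a letter $q^h_j$ of its word when Maker takes the $a$-vertex corresponding to that letter. The only trigger containing $\hat q^h_j$ is $\{q^h_j,\hat q^h_j\}$. So at that moment some cell $Q^h_{j'}$ with $j'\equiv j\pmod 6$ is lit. Call $j'-j$ the *offset* of this reading, where $j$ is the integer index written in the word.

By (1), $j'$ differs from the time of head $h$ by at most 1. Hence $j'$ drops by at most 2 from one letter of head $h$ to the next letter of that head in the same word. In all our words the written index $j$ rises by at most 3 between such letters. The offset therefore drops by at most 5. Offsets are multiples of 6, and the first written index is 1, so

$$\text{in each word, the offsets for each head are nonnegative and nondecreasing.}\tag{2}$$

In particular, a fuse of $m_j$ can read its last letter $q_j$ only at time at least $j-1$. This proves (R3). By induction, Maker always moves from a regular position, and he wins if and only if he burns a goal fuse.

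### 4.4 Correctness

A play assigns values to the variables as follows, with $u=4i$.

- The variable $x_i$ is true if $B$ is the first head to reach time $u+2$, and false if $A$ is.
- The variable $y_i$ is true if the survivor of $A$ at time $u+3$ is $u+3$, and false if it is $u+2$.

By (c), Breaker chooses $y_i$, and she does so after $x_0,\dots,x_i$ are determined.

**Suppose $\Phi$ is false.** Breaker chooses the $y_i$ by a strategy that falsifies $\varphi$. Assume that the goal fuse of some term $T$ is burnt. For each head, the last written index in $w_T$ is at least $N-2$, while $j'\le N+1$. So the last offset is at most 0, and by (2) all offsets are 0.

If $x_i\in T$, then $Q^B_{u+3}$ was lit at some moment, and $Q^A_{u+1}$ was lit afterwards. The first fact means that $B$ had time at least $u+2$. Since $u+1$ is odd, the second means that $A$ still had time at most $u+1$. Thus $x_i$ is true. The case $\neg x_i\in T$ is symmetric.

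If $y_i$ occurs in $T$, the first letter of $\beta_i$ shows that $A$ had reached time $u+3$. The second letter can then be read only at time $u+3$, and only if its index is the survivor. So $y_i$ has the value required by $T$.

All literals of $T$ are therefore true. Extend the assignment to any undetermined variables, still following Breaker's strategy. The result satisfies $\varphi$, a contradiction. So Breaker wins.

**Suppose $\Phi$ is true.** Whenever the next letter of a fuse is lit, Maker can read it and advance to the following $\star_1$, using two moves of type (b).

Whenever a head arrives at a time $t<N$, including $t=0$, he lets all fuses of the $m_j$ with $j\ge t+1$ read $q_{t+1}$. He can then burn both fuses of $m_{t+1}$, because $\{p_s,p_{t+1}\}$ and $\{q_s,q_{t+1},q_{t+2}\}$ are triggers. So he can advance either head whenever he wishes.

Round $i$ begins with both heads at time $u=4i$. Maker proceeds as follows, doing each reading in the goal fuses of all terms not yet falsified.

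1. He reads $q^A_{u+1}q^B_{u+1}$.
2. He sets $x_i$ according to his winning strategy for $\Phi$, by advancing the appropriate head to time $u+2$. He reads $\alpha_i$.
3. He advances the other head to time $u+2$ and reads $q^A_{u+3}q^B_{u+3}$.
4. He advances $A$ to time $u+3$, where Breaker chooses $y_i$. He reads $\beta_i$.
5. He advances both heads to time $u+4$.

By (1), all these readings are possible. At the end, the goal fuse of a true term is burnt, so Maker wins.

Finally, apply Lemma 5 in version (I). Deleting the $16+10\cdot38+2=398$ vertices of $X\cup\{z,z'\}$ leaves $F$ and isolated vertices. ∎

## 5. Proof of Theorem 2

### 5.1 A card game

Fix a finite set $\Sigma$ of states, with distinct start and goal states. Each *card* has a source state, two target states different from its source, and a set of other cards as *prerequisites*. The two targets may be equal. Either both targets are the goal, in which case the card is *final*, or neither is.

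In each round, Maker plays an unused card whose source is the current state and whose prerequisites have all been used. Breaker chooses one of its targets as the new state. Maker wins by playing a final card, and loses if he cannot play.

We simulate this by a threat game. Line $i$ has colors $\alpha^i_\sigma$ and $\beta^i_{\sigma,b}$, for $\sigma\in\Sigma$ and $b\in\{1,2\}$. Its triggers are all sets of the forms
$$\{\alpha^i_\sigma,\beta^i_{\sigma,b}\},\qquad\{\beta^i_{\sigma,1},\beta^i_{\sigma',2}\},\qquad\{\beta^i_{\mathrm{goal},b}\}.$$

A card $g$ with source $\sigma$ and targets $\sigma_1,\sigma_2$ has four vertices $u_g,f_g,w_{g,1},w_{g,2}$ and six edges:

- $\{u_g,w_{g,i}\}\cup\{f_{g'}:g'\text{ is a prerequisite of }g\}$ in color $\alpha^i_\sigma$, for $i\in\{1,2\}$;
- $\{u_g,f_g,w_{g,b}\}$ in color $\beta^i_{\sigma_b,b}$, for $i,b\in\{1,2\}$.

One more vertex $w_0$ forms a singleton edge in each of the colors $\beta^1_{\mathrm{start},1}$ and $\beta^2_{\mathrm{start},1}$.

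**Lemma 6.** This threat game and the card game have the same winner.

**Proof.** We show that, between rounds with current state $\sigma$, the position has the following form.

- Unused cards are untouched, and Maker owns $u_g$ and $f_g$ for each used card $g$.
- Among $w_0$ and the $w$-vertices of used cards, one vertex $w^*$ is free and Breaker owns the rest.
- The residue $\{w^*\}$ occurs in the colors $\beta^1_{\sigma,b}$ and $\beta^2_{\sigma,b}$ for one $b$. It occurs in at most one other color, which is an $\alpha$-color of a state other than $\sigma$.

This holds initially. Each card has at most one edge of each color. The $\alpha$-edges of an unused card are covered by the pairs $\{u_g,w_{g,i}\}$. Its $\beta$-edges have three free vertices each and are disjoint from all other edges of the same color. So only the colors at $w^*$ are lit, the position is silent, and no single move lights a new $\beta$-color.

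To light a new $\alpha$-color in both lines, Maker must take some $u_g$. If $g$ has an unused prerequisite $g'$, the pairs $\{w_{g,i},f_{g'}\}$ show that nothing new is lit. Otherwise both $\alpha$-colors of $g$ are lit, and the move is legal exactly when $g$ has source $\sigma$. So Maker's legal moves are exactly the vertices $u_g$ of playable cards.

After this move, line $i$ can be silenced only at $w^*$ or $w_{g,i}$. Breaker must therefore take $w^*$. Only $\alpha^1_\sigma$ and $\alpha^2_\sigma$ remain lit.

If $g$ is final, Maker takes $f_g$ and wins, since Breaker cannot take both $w_{g,1}$ and $w_{g,2}$.

Otherwise Maker must light a $\beta$-color, so he must move in $g$. Taking $w_{g,b}$ rings no line, because $\sigma_b\notin\{\sigma,\mathrm{goal}\}$. Taking $f_g$ is legal and lights all four $\beta$-colors of $g$. Breaker's legal replies are then exactly $w_{g,1}$ and $w_{g,2}$. Leaving $w^*=w_{g,b}$ free restores the form above with state $\sigma_b$. ∎

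### 5.2 A hard card game with shallow prerequisites

Take a QBF in conjunctive normal form with at least two clauses and variables $x_1,\dots,x_n$, where $x_1$ is existential. Build an acyclic directed multigraph as follows.

- Node $x_j$ has two arcs to $x_{j+1}$, labelled $x_j$ and $\neg x_j$. It belongs to Maker if the variable is existential, and to Breaker otherwise.
- The node $x_{n+1}$ is the root of a full binary tree whose leaves are the clauses. The inner nodes belong to Breaker.
- Each clause belongs to Maker and has an arc to the node of each of its literals.
- There is one new node for each literal. It belongs to Maker and has one arc, to a sink. This arc may be used only if the arc labelled by that literal was used earlier.

A token starts at $x_1$ and is moved by the owner of its node. Maker can force it to the sink exactly when the formula is true.

Number the nodes by distinct positive integers $\nu(v)$. We use the seven states $E,U_1,U_2,S_1,S_2,S_3$ and goal, with start state $E$. Each arc $e=(v,v')$ gets the following *block* of cards. A single listed target is used twice.

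| Card | Copies | Source | Targets | Prerequisites in the block |
|---|---|---|---|---|
| open | 1 | see below | $S_1$ | none |
| in | $\nu(v)$ | $S_2$ | $S_1$ | open |
| mid | 1 | $S_3$ | see below | all in-cards |
| out | $\nu(v')$ | $S_1$ | $S_2$ | mid |
| close | 1 | $S_1$ | $S_3$ | all out-cards |

The open card has source $E$ if $v$ belongs to Maker, and $U_b$ if $e$ is the $b$-th arc out of a node of Breaker. The mid card has target $E$ if $v'$ belongs to Maker, targets $U_1,U_2$ if $v'$ belongs to Breaker, and the goal as target if $v'$ is the sink.

For the arc from a literal to the sink, the open card has one prerequisite: the open card of the arc labelled by that literal. Finally, an initial block has $\nu(x_1)$ out-cards without prerequisites, and a close card that requires all of them.

We claim that whenever the state is $E$, $U_1$ or $U_2$, one block has exactly its out-cards and its close card left, and every other block is untouched or exhausted. This holds initially. Let $v$ be the node at which the unfinished block ends.

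Maker must open the block of some arc, say with tail $v''$. He must then alternate the out-cards of the old block with the in-cards of the new one, close the old block, and play the new mid card. He gets stuck unless $\nu(v'')=\nu(v)$, that is, unless $v''=v$. If $v''=v$, the claim is restored.

So the card game follows the token. At Breaker's nodes, her choice between $U_1$ and $U_2$ selects the arc. No block is needed twice, by acyclicity. Hence Maker wins the card game exactly when the formula is true.

Apply Lemma 6, and then Lemma 5 in version (II). The graph $G$ has polynomial size. It is bipartite, with the twins and $z,z'$ on one side. There are 42 colors, so $|X\cup\{z,z'\}|=438$.

Each card contributes 16 vertices: its own four and twelve twins. Vertices of different cards are adjacent only if one card is a prerequisite of the other. So after deleting $X\cup\{z,z'\}$, each component meets at most two blocks. Deleting the at most $6\cdot16=96$ vertices of their open, mid and close cards leaves components with at most 16 vertices. The treedepth is therefore at most $438+96+16=550$. ∎

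## 6. Proof of Theorem 3

We show that many copies of a component eventually help Dominator. We then deduce a computable bound on the number of copies that matter.

### 6.1 Pieces

Fix a set $X$ of size $k$, and consider graphs $G$ in which every component of $G-X$ is a star or a clique. In this section a position includes the player to move.

A *piece* is a component of $G-X$, together with its edges to $X$ and the ownership of its vertices. Its *type* is its isomorphism class, with $X$ fixed pointwise. Write $P+\tau$ for the position $P$ with one more piece of type $\tau$.

For $v\notin X$, call $N[v]$ a *local edge* and $N[v]\cap X$ its *label*. We use three further terms.

- A subset of $X$ is *exposed* if it is the label of a local edge whose vertices outside $X$ all belong to Staller.
- A local edge is *relevant* if it is live and its label is not exposed.
- A free vertex outside $X$ is *valuable* if it has an undominated neighbor in $X$.

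Dominator wins exactly when she ends up meeting every exposed set, every relevant edge, and $N[x]$ for every undominated $x\in X$. We apply (F4) and (F5) to this hypergraph. Since adding a piece only enlarges the sets $N[x]$ for $x\in X$, we have:

**(A)** If Dominator wins $P$, she still wins after adding a piece each of whose local edges is dead or has a label exposed in $P$.

A piece is *closed* if it has no relevant edge. A *pivot* of a piece is a free vertex of it that lies in all its relevant edges. A leaf $a$ of a star is *hot* if Staller owns the center and $N[a]$ is relevant. A piece is *split* if it has at least two hot leaves.

**(B)** Every piece is closed, has a pivot, or is split.

To see this, note that a relevant edge contains a free vertex outside $X$. In a clique, any free vertex is a pivot. In a star, a free center is a pivot, and a center owned by Dominator closes the piece. Suppose Staller owns the center and the piece is neither closed nor split. Then its hot leaf is a pivot, and if it has no hot leaf, any free leaf is a pivot.

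### 6.2 Eventual monotonicity

**Lemma 7.** For each type $\tau$ there is $N_\tau$ with the following property. If $P$ has at least $N_\tau$ pieces of type $\tau$ and Dominator wins $P$, then she wins $P+\tau$.

**Proof.** We use induction on the number of free vertices of $\tau$. Call $P$ *critical* if Dominator wins $P$ but loses $P+\tau$. Suppose that critical positions can have arbitrarily many pieces of type $\tau$.

In a critical position with at least two such pieces, $\tau$ is not closed, by (A). In particular it has a free vertex, which settles the base case.

In such a position $X$ also has a free vertex. Otherwise the local edges of different pieces form disjoint games. If Staller wins the game of $\tau$ moving first, then two pieces of type $\tau$ let him win $P$. If he does not, Dominator can treat the added piece separately and wins $P+\tau$. Both cases contradict criticality.

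The *rank* of a position is the sum of the numbers of claimed vertices of $X$, dominated vertices of $X$, and exposed sets. It is at most $2k+2^k$, and no summand decreases during play. Let $\rho$ be the largest rank at which critical positions can have arbitrarily many pieces of type $\tau$. Choose $N_0\ge2$ such that

$$\text{every critical position with at least }N_0\text{ pieces of type }\tau\text{ has rank at most }\rho.\tag{3}$$

A move in a critical position $P$ is *good* if it is a winning move for Dominator in $P$, or a winning move for Staller in $P+\tau$. A good move exists as long as $P$ has a piece of type $\tau$, since by symmetry Staller need not use the added piece. A good move leads to another critical position.

Let $|\tau|$ be the number of vertices of $\tau$, and put
$$M=|\tau|+2+\sum_\sigma N_\sigma.$$
The sum is over the types obtained from $\tau$ by giving a nonempty set of free vertices to Staller.

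Start from a critical position of rank $\rho$ with at least $N_0+M+2$ pieces of type $\tau$, and call these pieces *copies*. Play good moves until $M$ copies have been touched. By (3), no good move available during this play raises the rank. So the ownership in $X$, the dominated vertices of $X$ and the exposed sets stay fixed. In particular, Dominator never takes a valuable vertex, and Staller never takes a hot leaf.

If $\tau$ has a pivot, then by (F4) we may let Dominator take a pivot whenever she moves in an untouched copy. We show that fewer than $M$ copies can be touched.

*Step 1: at most one copy is first touched by Dominator taking a pivot.* Such a copy is closed.

Suppose first that $\tau$ has a valuable vertex $b$. Dominator never takes $b$ in a closed copy. Neither does Staller. If he did, she could take the corresponding vertex of an untouched copy. This makes his move worthless, so it is a good move, and it raises the rank.

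So $b$ stays free in each such copy. If there were two such copies, (F5) would let us give one vertex $b$ to each player, in both $P$ and $P+\tau$. This preserves criticality and raises the rank, contradicting (3).

Suppose now that $\tau$ has no valuable vertex, and that Dominator moves from $P$ to $Q$ by taking a pivot of an untouched copy. The closed copy has no effect on the game. Hence $Q+\tau+\tau$, with Dominator to move, is equivalent to $P+\tau$, which she loses.

Let Staller take a free vertex of $X$ in $Q$, giving $Q'$. Dominator wins $Q'$ and loses $Q'+\tau+\tau$. So $Q'$ or $Q'+\tau$ is critical and has rank greater than $\rho$, contradicting (3).

*Step 2: every other touched copy is split at some moment before Dominator has moved in it.* This is clear if $\tau$ is split. Otherwise $\tau$ has a pivot, so the first move in the copy was Staller's. By symmetry, the same move in the added piece wins $P+\tau$ for him, and it exposes no new set. If the resulting piece were closed or had a pivot, Dominator would leave it closed after her reply and win by (A). So it is split, by (B).

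*Step 3: Dominator moves in at most $|\tau|$ of the copies of Step 2.* After her first move in such a copy, its center is dominated and some hot leaf $a$ remains. Now $N[a]$ is the only relevant edge containing $a$. Its label contains a free vertex $x$, since otherwise Staller would win at once by taking $a$.

The vertex $x$ stays free. If Dominator later took $a$, then $x$ would also be a good move by (F4), and it would raise the rank. So $a$ stays free as well.

If these remaining leaves corresponded to the same vertex of $\tau$ in two copies, (F5) would let us give one to each player. This preserves criticality and exposes their label, contradicting (3). So there are at most $|\tau|$ such copies.

*Step 4: at most $\sum_\sigma N_\sigma$ copies are touched by Staller only.* Each has one of the types $\sigma$ above. Suppose the final position $P$ had $N_\sigma$ pieces of type $\sigma$. By induction Dominator would win $P+\sigma$, and hence $P+\tau$ by (F1). This contradicts criticality.

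Together, the four steps give fewer than $M$ touched copies, a contradiction. ∎

### 6.3 The algorithm

Every component of a graph is a star or a clique exactly when the graph has no induced $P_4$, $C_4$, paw or diamond. So a deletion set $X$ of size $k$ can be found by branching, in time $4^k|V(G)|^{O(1)}$.

Suppose that three vertices of one clique of $G-X$, or three leaves of one star, have the same neighbors in $X$. By (F5) we may give one of them to each player. The third is then useless to Dominator, and it is dominated whenever Staller's vertex is. So deleting it does not change the winner. After these reductions each component of $G-X$ has at most $2^{k+1}+1$ vertices.

Let $\mathcal T$ be the finite set of types of at most that size. A position is described by a pair $(c,\mathbf n)$. Here $c$ records $G[X]$, the ownership in $X$ and the player to move, and $\mathbf n\in\mathbb N^{\mathcal T}$ counts the pieces of each type. Let $W(c,\mathbf n)$ be the winner. We claim that there is an integer $\theta$ such that

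$$W(c,\mathbf n)=W(c,\min(\mathbf n,\theta))\quad\text{for all }c,\mathbf n,\tag{4}$$

where the minimum is taken coordinatewise.

Put $N=\max_{\tau\in\mathcal T}N_\tau$. Divide the positions into finitely many regions by fixing $c$, the set of coordinates that are at least $N$, and the values of the other coordinates. By Lemma 7, Dominator's winning set is upward closed in each region. By Dickson's lemma it has finitely many minimal elements. Any $\theta\ge N$ that bounds all their coordinates, in all regions, satisfies (4).

Such a $\theta$ can be computed from $k$. The function $W$ is the unique solution of the minimax recurrence of the game. The available kinds of move and the terminal values depend only on $c$ and on which coordinates of $\mathbf n$ are nonzero. Each move changes each coordinate by at most 1. Therefore the function
$$W_\theta(c,\mathbf n)=W(c,\min(\mathbf n,\theta))$$
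satisfies the recurrence everywhere if and only if it does so for all $\mathbf n\in\{0,\dots,\theta+1\}^{\mathcal T}$. This finite test can be run by exhaustive search, and it succeeds exactly when (4) holds. We try $\theta=1,2,\dots$ until it succeeds.

Finally, delete all but $\theta$ pieces of each type from the input. By (4) the winner is unchanged. The size of the remaining graph is bounded by a computable function of $k$, and we solve it by exhaustive search. ∎
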